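\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\social}{\textsc{Social-Cost}}
\newcommand{\panelcost}{\textsc{Panel-Cost}}
\newcommand{\uniformpanel}{\mathcal{U}_{k,n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\qbar}{\overline{q}}

\title{The Panel Complexity of Facility Location: A Second Panel Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In sortition, a panel drawn by lot decides on behalf of a population. Brustle, Fioravanti, Ponitka, and Vollen proved that, in a metric space of Assouad dimension $t$, a uniformly random panel of size $O((1/\epsilon^2)\cdot t\cdot\log(1/\epsilon))$ chooses a facility whose expected social cost is within a factor $1+\epsilon$ of the optimum. Much of their proof is spent on the rare panels that choose a very distant facility. We give a one-page, self-contained proof in which these panels need no separate treatment. We draw a second panel and place the decision in a ball whose radius does not change when the two panels trade members. The error is linear in this radius, so we only need its mean. Sharpening the proof's one lemma also removes the factor $\log(1/\epsilon)$, which matches the known lower bound.
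\end{abstract}

\section{Introduction}

When a public decision is handed to a citizens' assembly, its organizers must choose how many people to draw. Each additional seat costs time and money, while an assembly with too few seats may decide badly for those outside the room. Brustle, Fioravanti, Ponitka, and Vollen~\cite{BFPV25} call the number of seats needed for a given guarantee the \emph{panel complexity}, and they bound it in several social choice settings.

The theorem they designate as their main result \cite[Section 4.3]{BFPV25} concerns \emph{facility location}. Agents are points in a metric space, and the panel opens the facility that is closest to its members on average. The theorem says that a panel whose size depends only on the accuracy and the dimension is nearly optimal for the population, multiplicatively and in expectation.

The difficulty lies in the expectation. If $k$ agents are located at $0$ and the other $n-k\gg k$ are located at $1$, then one panel of size $k$ has approximation ratio $(n-k)/k$. The ratio is therefore unbounded, and it is not enough to show that most panels decide well. The proof in \cite{BFPV25}, like the earlier proof of Caragiannis, Micha, and Peters~\cite{CMP24} for finitely many alternatives, uses one argument for facilities near the optimum and another for distant ones. This suggests the following question.

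\medskip
\noindent\textbf{Question:} \emph{Can we bound the expected social cost without estimating the probability of an outlier panel?}

\subsection{Our Contributions}

We answer the question affirmatively with a new proof of the following theorem, stated in the four-part format of \cite{BFPV25}.

\begin{theorem*}[Welfare Guarantee of \cite{BFPV25}; see Theorem~\ref{thm:main}] \;
\begin{enumerate}[noitemsep, topsep=0pt, label=(\roman*)]
\item {\em Social Choice Setting:} One facility is chosen from an arbitrary candidate set in a metric space of Assouad dimension $t$.
\item {\em Deliberation Guarantee:} The panel picks a candidate of least average distance to its members.
\item {\em Panel Complexity:} A uniformly random panel of $O((1/\epsilon^2)\cdot t\cdot\log(1/\epsilon))$ agents suffices.
\item {\em Population Guarantee:} The expected social cost is at most $1+\epsilon$ times the optimum.
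\end{enumerate}
\end{theorem*}

\paragraph{A Second Panel.}
Let $q^\star$ be the population's optimal facility. Alongside the real panel we draw an independent second panel, and we let $R$ be twice the sum of the two panels' average distances to $q^\star$. The real panel \emph{always} chooses a facility within distance $R$ of $q^\star$, and the mean of $R$ is exactly four times the optimal social cost. Moreover, $R$ does not depend on which agents sit on which of the two panels. We may therefore fix $R$ first and seat the agents afterwards by coin flips. What remains is to bound a sum with random signs on a fixed ball.

\paragraph{Comparison with the Original Proof.}
The proof in \cite{BFPV25} has four parts:
\begin{enumerate}[noitemsep, topsep=2pt, label=(\arabic*)]
\item concentration for sampling without replacement, developed through the Wasserstein distance;
\item a tail bound on the distance from the panel's facility to $q^\star$, obtained from four reduction lemmas and the sharp form of Hoeffding's inequality;
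\item an integration over three ranges, which turns a guarantee in probability into one in expectation;
\item a covering of a ball around $q^\star$.
\end{enumerate}
Its authors point out that Hoeffding's inequality can replace part (1) where only averages matter, but parts (2) and (3) would still be needed. Our proof keeps only the covering. Apart from that, it uses the triangle inequality, Jensen's inequality, and $\cosh s\le e^{s^2/2}$. The whole argument consists of Lemma~\ref{lem:signs} and the proof of Theorem~\ref{thm:main}.

\paragraph{Extensions.}
In Section~\ref{sec:extensions}, we improve the panel size to $O((1/\epsilon^2)\cdot t)$. This matches the lower bound for $([0,1]^t,\ell_\infty)$ in \cite[Section 4.3]{BFPV25}. We also allow the panel to optimize only approximately. Since the tail bound in part (2) is of interest in itself, Appendix~\ref{apx:tail} gives a direct proof of it. None of this material is used in the main proof. We do not revisit the results of \cite{BFPV25} on participatory budgeting or multiple facilities.

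\subsection{Related Work}

\paragraph{Panel Complexity.}
Caragiannis, Micha, and Peters~\cite{CMP24} show that $O((1/\epsilon^2)\cdot\log(m/\epsilon))$ agents suffice for $m$ alternatives. They use Serfling's inequality for alternatives of moderate cost and a hypergeometric estimate for the rest. Our inequality~\eqref{eq:local} appears in their proof of a different result, the distortion bound $3-2k/n$ for fair selection. The use of a covering around $q^\star$ follows \cite{BFPV25}.

\paragraph{Uniform Sampling for Medians.}
In clustering, our problem is known as $1$-median. Ackermann, Bl\"omer, and Sohler~\cite{ABS10} show that the median of a small uniform sample is nearly optimal in doubling metrics. Huang, Jiang, and Lou~\cite{HJL23} treat several centers. They localize the solution by applying Markov's inequality to the sample cost of the optimum, and then use chaining. For the Euclidean norm, Carmel, Krauthgamer, and Petruschka~\cite{CKP26} obtain the dimension-free sample size $O((1/\epsilon^2)\cdot\log(1/\epsilon))$, even with a constrained candidate set. All three guarantees allow a failure event, so they do not by themselves bound the expected cost.

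\paragraph{Symmetrization.}
Our tools are classical. Drawing a second (``ghost'') sample and exchanging points between the samples goes back to Vapnik and Chervonenkis~\cite{VC71}. It has been applied to sample-dependent hypothesis classes by Mendelson and Philips~\cite{MP04} and Foster et al.~\cite{FGKLMS19}, among others. Lemma~\ref{lem:signs} combines a covering with the standard exponential-moment bound on a finite maximum (see, e.g., Massart~\cite{Mas00}). Lemma~\ref{lem:sharp} is a special case of Dudley's chaining bound~\cite{Dud67}, written as a recursion. We prove both in full. Our contribution is to symmetrize with a radius that is invariant under the exchanges, which makes the analysis of outlier panels unnecessary.

\section{Framework for Panel Complexity}

This section fixes notation and proves the one lemma that we need.

\subsection{Model of Sortition}

The agents are $[n]=\{1,\ldots,n\}$. For $1\le k\le n$, we write $S\sim\uniformpanel$ when the panel $S$ is a uniformly random $k$-element subset of $[n]$. In particular, sampling is without replacement, and each agent belongs to $S$ with probability $k/n$. All probability spaces in this paper are finite.

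\subsection{Random Signs on a Ball}

We write $B(p,R)$ for the closed ball with center $p$ and radius $R$ in a metric space $(\X,d)$.

\begin{definition}[Assouad Dimension]\label{def:assouad}
The space $(\X,d)$ has Assouad dimension $t$, with constant $C\ge1$, if for all $0<r<R$, each ball of radius $R$ is covered by at most $C\cdot(R/r)^t$ balls of radius $r$.
\end{definition}

This is the definition used in \cite{BFPV25}, where $C$ is absorbed into the $O$-notation. Our formal statements keep it explicit. For a subset of $\mathbb{R}^t$ under any norm, the usual volume bound $(1+2R/r)^t$ allows $C=3^t$, so $\ln C=O(t)$.

\begin{lemma}[Random Signs on a Ball]\label{lem:signs}
Let $\X$ have Assouad dimension $t$ with constant $C$. Let $0<\eta<1$ and $k\ge(2/\eta^2)\cdot\ln(C/\eta^t)$. Let $f_1,\ldots,f_\ell:\X\to\mathbb{R}$ be $1$-Lipschitz, where $0\le\ell\le k$, and let $\sigma_1,\ldots,\sigma_\ell\in\{-1,+1\}$ be independent and uniform. Then, for all $p\in\X$ and $R\ge0$:
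\[
\E\Big[\sup_{q\in B(p,R)}Z(q)\Big]\le3\eta R,\qquad\text{where } Z(q)=\frac1k\sum_{j=1}^{\ell}\sigma_jf_j(q).
\]
\end{lemma}

\begin{proof}
The function $Z$ is $1$-Lipschitz and $\E[Z(p)]=0$, which settles the case $R=0$. Assume $R>0$. Independence and $\cosh s\le e^{s^2/2}$ give, for all $u,v\in\X$ and $\lambda>0$:
\begin{equation}\label{eq:mgf}
\E\Big[e^{\lambda(Z(u)-Z(v))}\Big]=\prod_{j=1}^{\ell}\cosh\Big(\frac{\lambda\,(f_j(u)-f_j(v))}{k}\Big)\le\exp\Big(\frac{\lambda^2\,d(u,v)^2}{2k}\Big).
\end{equation}
Cover $B(p,R)$ by $K\le C/\eta^t\le e^{\eta^2k/2}$ balls of radius $\eta R$ that meet it, and pick a point $q_a\in B(p,R)$ in each. Every point of $B(p,R)$ is within $2\eta R$ of some $q_a$, so:
\[
\sup_{q\in B(p,R)}Z(q)\le Z(p)+Y+2\eta R,\qquad\text{where } Y=\max_{a\in[K]}\big(Z(q_a)-Z(p)\big).
\]
Take $\lambda=\eta k/R$. By Jensen's inequality and \eqref{eq:mgf}:
\[
e^{\lambda\E[Y]}\le\E\big[e^{\lambda Y}\big]\le\sum_{a=1}^{K}\E\Big[e^{\lambda(Z(q_a)-Z(p))}\Big]\le K\cdot e^{\eta^2k/2}\le e^{\eta^2k}.
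\]
Hence $\E[Y]\le\eta R$, and the lemma follows.
\end{proof}

\section{Facility Location via Sortition}

We now describe the model, prove the main theorem, and then turn to its extensions.

\subsection{Model of Facility Location}

An instance consists of a metric space $(\X,d)$, a set $\mathcal{C}\subseteq\X$ of candidate facilities, and agent locations $x_1,\ldots,x_n\in\X$. We do not need $d$ to be bounded.

\begin{definition}[Social Cost and Panel Cost]
For a point $q\in\X$ and a panel $S$ of size $k$, let:
\[
\social(q)=\frac1n\sum_{i\in[n]}d(q,x_i)\qquad\text{and}\qquad\panelcost(q,S)=\frac1k\sum_{i\in S}d(q,x_i).
\]
\end{definition}

As in \cite{BFPV25}, we assume that minimizers exist, and we fix them with arbitrary tie-breaking:
\[
q^\star\in\argmin_{q\in\mathcal{C}}\social(q)\qquad\text{and}\qquad\qbar(S)\in\argmin_{q\in\mathcal{C}}\panelcost(q,S).
\]
Let $\opt=\social(q^\star)$. Since each agent is selected with probability $k/n$, every fixed $q\in\X$ satisfies:
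\begin{equation}\label{eq:unbiased}
\E_{S\sim\uniformpanel}[\panelcost(q,S)]=\social(q).
\end{equation}

\subsection{Welfare Maximization in Facility Location}

\begin{theorem}[Panel Complexity Upper Bound]\label{thm:main}
Consider a facility location instance in which $\X$ has Assouad dimension $t$ with constant $C$. Let $0<\epsilon\le1$, and suppose that the panel size $k\le n$ satisfies:
\[
k\ge2\cdot(24/\epsilon)^2\cdot\big(t\ln(24/\epsilon)+\ln C\big).
\]
Then:
\[
\E_{S\sim\uniformpanel}\big[\social(\qbar(S))\big]\le(1+\epsilon)\cdot\opt.
\]
\end{theorem}

\begin{proof}
Draw $S,S'\sim\uniformpanel$ independently; the two panels may overlap. Define:
\begin{align*}
\Delta(q)&=\panelcost(q,S')-\panelcost(q,S),\\
R&=2\cdot\big(\panelcost(q^\star,S')+\panelcost(q^\star,S)\big).
\end{align*}
By \eqref{eq:unbiased}, we have $\E[R]=4\cdot\opt$. Averaging $d(\qbar(S),q^\star)\le d(\qbar(S),x_i)+d(q^\star,x_i)$ over $i\in S$ and using the optimality of $\qbar(S)$ gives:
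\begin{equation}\label{eq:local}
d(\qbar(S),q^\star)\le\panelcost(\qbar(S),S)+\panelcost(q^\star,S)\le2\cdot\panelcost(q^\star,S).
\end{equation}
Thus $\qbar(S)$ always lies in $B(q^\star,R)$, and:
\begin{align*}
\E[\social(\qbar(S))]&=\E[\panelcost(\qbar(S),S')]&&(\text{by \eqref{eq:unbiased} for $S'$, given $S$})\\
&\le\E[\panelcost(q^\star,S)]+\E[\Delta(\qbar(S))]&&(\text{by optimality of $\qbar(S)$})\\
&\le\opt+\E\Big[\sup_{q\in B(q^\star,R)}\Delta(q)\Big]&&(\text{by \eqref{eq:unbiased} and \eqref{eq:local}}).
\end{align*}

It remains to bound the last term by $\epsilon\cdot\opt$. The sets $S\setminus S'$ and $S'\setminus S$ have the same size $\ell\le k$. Let $M$ be a uniformly random perfect matching between them, recorded as a set of \emph{unordered} pairs. Condition on $S\cap S'$ and $M$, and list the pairs as $\{a_1,b_1\},\ldots,\{a_\ell,b_\ell\}$, where $a_j<b_j$ and $a_1<\cdots<a_\ell$. The only remaining randomness is which agent of each pair sits on which panel. Each of the $2^\ell$ choices gives a triple $(S,S',M)$ of the same probability, namely $\binom nk^{-2}/\ell!$. So if we set $\sigma_j=+1$ when $a_j\in S'$ and $\sigma_j=-1$ otherwise, the signs $\sigma_j$ are conditionally independent and uniform.

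The radius $R$ does not depend on these signs, because exchanging $a_j$ and $b_j$ leaves the sum of the two panel costs unchanged. In their difference, the agents of $S\cap S'$ cancel, leaving:
\[
\Delta(q)=\frac2k\sum_{j=1}^{\ell}\sigma_jf_j(q),\qquad\text{where } f_j(q)=\frac{d(q,x_{a_j})-d(q,x_{b_j})}{2}\text{ is $1$-Lipschitz}.
\]
Hence Lemma~\ref{lem:signs} applies conditionally, with $\eta=\epsilon/24$, and yields:
\[
\E\Big[\sup_{q\in B(q^\star,R)}\Delta(q)\;\Big|\;S\cap S',\,M\Big]\le6\eta R=\frac{\epsilon}{4}\cdot R.
\]
The right-hand side has expectation $\epsilon\cdot\opt$, as required.
\end{proof}

\subsection{Extensions to Smaller Panels and Approximate Deliberation}\label{sec:extensions}

The assumption on $k$ was used only to invoke Lemma~\ref{lem:signs}. Halving the radius recursively, instead of covering at a single scale, removes the logarithm from that lemma.

\begin{lemma}[Random Signs without the Logarithm]\label{lem:sharp}
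Lemma~\ref{lem:signs} remains true if its assumption on $k$ is replaced by $k\ge(4/\eta^2)\cdot\ln N$, where $N=C\cdot2^t$.
\end{lemma}

\begin{proof}
The case $R=0$ is unchanged. For $p\in\X$ and $R>0$, define:
\[
F(p,R)=\sup_{q\in B(p,R)}\exp\Big(\frac{\eta k}{3R}\big(Z(q)-Z(p)\big)\Big)\qquad\text{and}\qquad A=\sup_{p\in\X,\,R>0}\E[F(p,R)].
\]
Since $Z$ is $1$-Lipschitz, we have $1\le A\le e^{\eta k/3}<\infty$. Cover $B(p,R)$ by at most $N$ balls $B(p_a,R/2)$ that meet it, so that $d(p_a,p)\le3R/2$. Splitting $Z(q)-Z(p)$ at the center of a ball containing $q$ gives:
\[
F(p,R)\le\sum_a\exp\Big(\frac{\eta k}{3R}\big(Z(p_a)-Z(p)\big)\Big)\cdot\sqrt{F(p_a,R/2)}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:mgf} with $\lambda=2\eta k/(3R)$, each summand has expectation at most $e^{\eta^2k/4}\sqrt A$. Taking the supremum over $p$ and $R$, we get $A\le Ne^{\eta^2k/4}\sqrt A$, and so $A\le N^2e^{\eta^2k/2}\le e^{\eta^2k}$. Finally, Jensen's inequality and $\E[Z(p)]=0$ give:
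\[
\E\Big[\sup_{q\in B(p,R)}Z(q)\Big]\le\frac{3R}{\eta k}\cdot\ln A\le3\eta R.\qedhere
\]
\end{proof}

\begin{theorem}[Tight Panel Complexity Upper Bound]\label{thm:tight}
Consider a facility location instance in which $\X$ has Assouad dimension $t$ with constant $C$. Let $0<\epsilon\le1$, and suppose that the panel size $k\le n$ satisfies:
\[
k\ge(48/\epsilon)^2\cdot(t\ln2+\ln C).
\]
Fix $\rho\ge1$ and $\tau\ge0$, and suppose that each panel $S$ selects a facility $\widetilde q(S)\in\mathcal{C}$ with:
\[
\panelcost(\widetilde q(S),S)\le\rho\cdot\panelcost(\qbar(S),S)+\tau.
\]
Then:
\[
\E_{S\sim\uniformpanel}\big[\social(\widetilde q(S))\big]\le(1+\epsilon)\cdot(\rho\cdot\opt+\tau).
\]
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:main} with the radius:
\[
R=(1+\rho)\cdot\big(\panelcost(q^\star,S')+\panelcost(q^\star,S)\big)+\tau.
\]
Since $\panelcost(\widetilde q(S),S)\le\rho\cdot\panelcost(q^\star,S)+\tau$, the averaged triangle inequality places $\widetilde q(S)$ in $B(q^\star,R)$. The same three-line derivation then gives:
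\[
\E[\social(\widetilde q(S))]\le\rho\cdot\opt+\tau+\E\Big[\sup_{q\in B(q^\star,R)}\Delta(q)\Big].
\]
The radius again does not depend on the signs, so Lemma~\ref{lem:sharp} with $\eta=\epsilon/24$ bounds the last term by $(\epsilon/4)\cdot\E[R]$. Finally, $\E[R]=2(1+\rho)\cdot\opt+\tau\le4\cdot(\rho\cdot\opt+\tau)$.
\end{proof}

\begin{remark}[Finitely Many Alternatives]
If $|\mathcal{C}|=m$, no covering is needed. Take all suprema over $\mathcal{C}\cap B(q^\star,R)$, and use these points as the $q_a$ in Lemma~\ref{lem:signs}. Its bound becomes $\eta R$ whenever $k\ge(2/\eta^2)\cdot\ln m$. With $\eta=\epsilon/8$, the conclusion of Theorem~\ref{thm:main} holds in every metric space for $k\ge(128/\epsilon^2)\cdot\ln m$. This recovers the bound of \cite{CMP24}, with $\log m$ in place of $\log(m/\epsilon)$.
\end{remark}

\section{Conclusion and Open Problems}

The welfare guarantee for facility location follows from a covering and one symmetry: when two panels trade members, the difference of their costs becomes a sum with random signs, while the sum of their costs stays fixed.

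We leave two questions open. First, under overlapping demographic quotas, trading two members can make a panel infeasible. Which lotteries of this kind retain enough symmetry for the argument? Second, we have not optimized the constants, and the resulting panels are much larger than real assemblies. Determining the best constant in Theorem~\ref{thm:tight} would show how much of this gap is inherent in the worst case.

\appendix

\section{Bounding Panel Outliers Directly}\label{apx:tail}

Our main proof bypasses the tail bound of \cite[Section 4.2]{BFPV25}. Here we recover it with the same constants. The truncated distances below are the ones at which the reductions of \cite{BFPV25} arrive; we work with them in the original space.

\begin{theorem}[Outlier Bound of \cite{BFPV25}]
For every facility location instance, in any metric space, and every $T>2$:
\[
\mathbb{P}_{S\sim\uniformpanel}\big[d(\qbar(S),q^\star)>T\cdot\opt\big]\le\Big(\frac{4(T-1)}{T^2}\Big)^{k/2}.
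\]
\end{theorem}

\begin{proof}
If $\opt=0$, the event is empty by \eqref{eq:local}. Otherwise, let $r_i=d(q^\star,x_i)$ and $y_i=\min(r_i/(T\cdot\opt),1)$, so that the population average of the $y_i$ is at most $1/T$. If $D=d(\qbar(S),q^\star)>T\cdot\opt$, then every agent $i$ satisfies:
\[
d(\qbar(S),x_i)-r_i\ge|D-r_i|-r_i=D-2\min(r_i,D)\ge D\cdot(1-2y_i).
\]
By optimality of $\qbar(S)$, the left-hand sides have a nonpositive sum over $S$. Hence $\sum_{i\in S}y_i\ge k/2$.

Maclaurin's inequality~\cite{HLP52} states that $\E_{S\sim\uniformpanel}[\prod_{i\in S}w_i]\le(\frac1n\sum_{i\in[n]}w_i)^k$ for all $w_1,\ldots,w_n\ge0$. We apply it to $w_i=(T-1)^{y_i}$, which is at most $1+(T-2)y_i$ by convexity. Markov's inequality then gives:
\[
\mathbb{P}\Big[\sum_{i\in S}y_i\ge\frac k2\Big]\le(T-1)^{-k/2}\cdot\Big(1+\frac{T-2}{T}\Big)^k=\Big(\frac{4(T-1)}{T^2}\Big)^{k/2}.\qedhere
\]
\end{proof}

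\end{document}
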